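\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\caA}{\mathcal A}
\newcommand{\caC}{\mathcal C}
\newcommand{\caL}{\mathcal L}
\newcommand{\La}{\Lambda}
\newcommand{\LE}{\mathrm{LE}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf The exact rate of convergence in the zero dissipation
limit of Abelian sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract}: We determine how fast the stationary measure of the
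continuous height Abelian sandpile on $\Z^d$ approaches the critical
measure as the bulk dissipation $\gamma$ tends to $0$. On any fixed box,
the total variation distance is of order $\gamma\log^2(1/\gamma)$ for
$d=2$, $\gamma\log(1/\gamma)$ for $d=3$, $\gamma\log\log(1/\gamma)$ for
$d=4$, and $\gamma$ for $d\ge5$. For $d\le4$ this order is attained by
the mean height. For $d\ge5$ we also find the exact dependence on the
size of the box. The proofs differentiate the associated spanning tree
measure in $\gamma$, and estimate the derivative by counting the long
cycles erased from a killed random walk.
\end{quote}

\section{Introduction}

The Abelian sandpile can be moved away from criticality by destroying an
amount $\gamma>0$ of sand at every toppling. J\'arai, Redig and Saada
\cite{JRS} showed that, with continuous heights, the critical stationary
measure is recovered as $\gamma\downarrow0$. J\'arai \cite{J} proved
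power law bounds on the speed of this convergence for $d=2,3$, left the
case $d\ge4$ open, and asked for the precise rate. In this paper we find
the rate in every dimension $d\ge2$.

We begin with the model. For $\gamma\ge0$, let $\Delta=\Delta^{(\gamma)}$
be the matrix on $\Z^d$ with $\Delta_{xx}=2d+\gamma$, with
$\Delta_{xy}=-1$ if $x\sim y$ are neighbours, and with all other entries
zero. Let $\La\subset\Z^d$ be finite. In a configuration
$\eta\in[0,\infty)^\La$, a site $x$ with $\eta_x\ge2d+\gamma$ may
\emph{topple}, which replaces $\eta_y$ by $\eta_y-\Delta_{xy}$ for
$y\in\La$. A configuration is \emph{stable} if no site can topple. One
step of the dynamics adds unit height at a random site and then topples
until the configuration is stable. Call $\eta$ \emph{allowed} if every
nonempty $W\subset\La$ contains a site $y$ with
$\eta_y\ge|\{z\in W:z\sim y\}|$. Normalized Lebesgue measure
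$m^{(\gamma)}_\La$ on the stable allowed configurations is stationary.
For $\gamma=0$, the integer parts of the heights follow the stationary
law of the usual sandpile \cite{Dhar}. The weak limits
$m^{(\gamma)}=\lim_{\La\uparrow\Z^d}m^{(\gamma)}_\La$ exist, and
$m^{(\gamma)}\Rightarrow m^{(0)}$ as $\gamma\downarrow0$ \cite{AJ,JRS}.

Write $B(k)=[-k,k]^d\cap\Z^d$ and
\[
 \delta_k(\gamma)=\sup_E\big|m^{(\gamma)}(E)-m^{(0)}(E)\big|,
\]
where $E$ ranges over all events depending only on the heights in $B(k)$.
The bounds of \cite[Theorem 1]{J} are
$Ck^2\gamma^\alpha+Ck^5(\log k)\gamma$ for $d=3$, with a small
$\alpha>0$, and $Ck^{21/23}\gamma^{1/46-o(1)}$ for $d=2$ and
$\gamma\le c_0k^{-C_0}$. For certain special events, \cite{JRS} gives
$O(\gamma)$ when $d\ge3$ and $O(\gamma\log(1/\gamma))$ when $d=2$.
Whether these are the true rates for all events is the question raised in
\cite[Remark 1]{J}. Gamlin and J\'arai \cite{GJ} proved a power law for
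the limit $\La\uparrow\Z^d$ in all dimensions, and suggested that their
method should also extend the arguments of \cite{J} to all $d$.

To state our results, put
\[
 h_2(\gamma)=\log^2(1/\gamma),\qquad h_3(\gamma)=\log(1/\gamma),\qquad
 h_4(\gamma)=\log\log(1/\gamma),
\]
and let $\theta_k=k^2\log(k+1)$ if $d=2$, and $\theta_k=k^d$ if $d=3,4$.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there are $c,C,\gamma_0\in(0,\infty)$ such that the
following holds for all $k\ge1$ and $0<\gamma\le\gamma_0$.

(1) If $d=2,3,4$, then
\[
 c\,\gamma h_d(\gamma)\le\delta_k(\gamma)
 \le Ck^{d-1}\theta_k\,\gamma h_d(\gamma).
\]

(2) If $d\ge5$, then
\[
 c\min\{1,k^d\gamma\}\le\delta_k(\gamma)\le C\min\{1,k^d\gamma\}.
\]
\end{theorem}

The lower bound in (1) comes from a single height.

\begin{theorem}\label{thm:mean}
For $d=2,3,4$ there are $c,C,\gamma_0\in(0,\infty)$ such that for
$0<\gamma\le\gamma_0$,
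\[
 c\,\gamma h_d(\gamma)\le\int\eta_0\,dm^{(0)}-\int\eta_0\,dm^{(\gamma)}
 \le C\gamma h_d(\gamma).
\]
\end{theorem}

\begin{remark}
The question of \cite[Remark 1]{J} therefore has a positive answer for
$d\ge5$ and a negative answer for $d=2,3,4$. In the latter cases the
proposed rates already fail for an event $\{\eta_0<t\}$ with $t\le2d$.
\end{remark}

\begin{remark}
For $d=2,3,4$ the prefactors are $k^3\log(k+1)$, $k^5$ and $k^7$. We do
not claim that these are optimal.
\end{remark}

\section{Heights and weighted spanning trees}\label{sec:trees}

Constants $c,C$ depend only on $d$ and may change from line to line. We
write $|x|$ for the maximum norm, which is also used for diameters, and
$\langle x\rangle=\max\{|x|,1\}$. Standard facts on simple random walk
(Green function and heat kernel bounds, the Harnack inequality, the
invariance principle) can be found in \cite{Lawler,LL}.

\subsection{Discretization}

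Let $\nu^{(\gamma)}_\La$ and $\nu^{(\gamma)}$ be the laws of
$\xi_x=\min\{\lfloor\eta_x\rfloor,2d\}$ under $m^{(\gamma)}_\La$ and
$m^{(\gamma)}$. Whether $\eta$ is allowed depends only on $\xi$. Hence
$\nu^{(\gamma)}_\La$ gives each allowed $\xi$ a weight proportional to
$\gamma^{|\{x:\xi_x=2d\}|}$. Given $\xi$, the heights are independent,
and $\eta_x$ is uniform on $[\xi_x,\xi_x+1)$ if $\xi_x<2d$, and on
$[2d,2d+\gamma)$ otherwise. This remains true in infinite volume
\cite{JRS}.

The value $2d$ does not occur under $\nu^{(0)}$, so $\delta_k(\gamma)$ is
the total variation distance between the marginals of $\nu^{(\gamma)}$
and $\nu^{(0)}$ on $B(k)$. Since $\nu^{(\gamma')}\Rightarrow\nu^{(0)}$ as
$\gamma'\downarrow0$, it suffices to compare positive values of the
dissipation. From now on $0<\gamma\le\gamma_0$, with $\gamma_0$ small,
and we set
\[
 L=\gamma^{-1/2}.
\]

\subsection{The spanning tree and the killed walk}

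Join every site to an extra vertex $\varpi$ by a \emph{dissipative} edge
of weight $\gamma$, and give the lattice edges weight $1$. In finite
volume, identify $\Z^d\setminus\La$ with $\varpi$. Let $T$ be the random
spanning tree chosen with probability proportional to the product of its
edge weights, or its limit as $\La\uparrow\Z^d$. Unless stated otherwise
we work in infinite volume. We orient $T$ towards $\varpi$, so that each
site has one outgoing edge, its \emph{arrow}. Let $\pi_x$ be the path of
sites obtained by following the arrows from $x$. Its last site before
$\varpi$ is denoted by $\rho(x)$.

The \emph{killed walk} $S$ steps to each neighbour with probability
$1/(2d+\gamma)$ and dies with probability $\gamma/(2d+\gamma)$. Its
trajectory is $S_0,\dots,S_{\zeta-1}$, with $S_0=0$ by default, and
$\E\zeta\le CL^2$. By Wilson's algorithm \cite{Wilson}, $\pi_x$ has the
law of the loop-erasure $\LE(S)$ of a killed walk from $x$. Given
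$\pi_x$, the path from another site is obtained by loop-erasing an
independent killed walk, stopped if it hits $\pi_x$, and so on. In
particular the joint law of finitely many paths converges as
$\La\uparrow\Z^d$.

Give a nearest neighbour walk $\sigma=(\sigma_0,\dots,\sigma_n)$ the
weight $w(\sigma)=(2d+\gamma)^{-n-1}$. Then $G=\Delta^{-1}$ satisfies
$G(x,y)=G(y-x)=\sum_{\sigma:x\to y}w(\sigma)$. Let $G^K(x,y)$ be the same
sum restricted to walks avoiding $K$, and let $G|_K$ be the matrix
$(G(x,y))_{x,y\in K}$. The total weight of the closed walks at $x$ that
meet $K$ is
\[
 D_x(K)=G(x,x)-G^K(x,x).
\]
Thus $D_x$ is subadditive, and $D_x(\{z\})=G(x,z)^2/G(0)$.

Let $\nabla^m$ denote any lattice difference of order $m$. Uniformly in
$\gamma$,
\begin{align}
 |\nabla^mG(x)|&\le C\langle x\rangle^{2-d-m},
   && m\in\{0,1,2\},\ (d,m)\ne(2,0),\label{e:G1}\\
 G(x)&\asymp\log(2+L/\langle x\rangle),
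   && d=2,\ |x|\le20L.\label{e:G2}
\end{align}
To see this, write $G=\int_0^\infty e^{-\gamma t}p_t\,dt$ with the
continuous time heat kernel $p_t$. Then use the local limit theorem and
the standard bound
$|\nabla^mp_t(x)|\le C(1+t)^{-(d+m)/2}e^{-c|x|/\sqrt{1+t}}$. We also have
\begin{equation}\label{e:G3}
 \sum_xG(x)=\frac1\gamma,\qquad
 \gamma\sum_xG(x)^2+\sum_{\{x,y\}:\,x\sim y}(G(x)-G(y))^2=G(0).
\end{equation}

The next lemma is a standard consequence of the loop decomposition of a
walk. Fix $u\in\Z^d$. Let $\check S_n$ be the reversal of $\LE(S[0,n])$,
translated so as to start at $u$.

\begin{lemma}\label{lem:reverse}
For a self-avoiding path $\pi$ from $u$ we have
$\Pr[\pi_u=\pi]=\gamma\det G|_\pi$. For any function $f\ge0$ on paths,
\begin{align}
 \E f(\pi_u)&=\frac{\gamma}{2d+\gamma}\,\E\sum_{n<\zeta}f(\check S_n),
 \label{e:rev1}\\
 \E[f(\pi_u)D_x(\pi_u)]&=\frac{\gamma}{(2d+\gamma)^2}\,
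 \E\sum_{n<\zeta}f(\check S_n)\,\big|\{m\le n:S_m-S_n+u=x\}\big|.
 \label{e:rev2}
\end{align}
\end{lemma}

\begin{proof}
Let $\pi=(v_0,\dots,v_l)$ and $G_i=G^{\{v_0,\dots,v_{i-1}\}}$. A walk
with loop-erasure $\pi$ consists of one closed walk at each $v_i$,
avoiding $v_0,\dots,v_{i-1}$. The total weight of such walks is
$\prod_iG_i(v_i,v_i)$, which equals $\det G|_\pi$ by Gaussian
elimination.

Counting each walk once for every visit to $x$ multiplies this total by
\[
 (2d+\gamma)\sum_i\frac{G_i(v_i,x)^2}{G_i(v_i,v_i)}
 =(2d+\gamma)\sum_i\big(G_i(x,x)-G_{i+1}(x,x)\big)=(2d+\gamma)D_x(\pi).
\]
Both totals are unchanged when $\pi$ is reversed. The lemma follows,
since a killed walk started at $\sigma_0$ begins with $\sigma$ with
probability $(2d+\gamma)w(\sigma)$, and equals $\sigma$ with probability
$\gamma w(\sigma)$.
\end{proof}

\subsection{A burning bijection adapted to a box}

Fix $k\ge0$ and put $U=B(k+1)$. For $u\in U$, let $t(u)$ be the first
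site of $U$ after $u$ on $\pi_u$, and let $t(u)=\varpi$ if there is none.
We call $t$ the \emph{trace} of $T$ on $U$. The following is a variant of
the Majumdar--Dhar bijection \cite{MD}. The idea of delaying the burning
of a fixed set is taken from \cite{JW,GJ}, where it is traced back to
Majumdar, Dhar and Priezzhev.

\begin{lemma}\label{lem:burn}
(i) There is a map $\Gamma$, not depending on $\gamma$, such that the law
of $\Gamma(t)$ is the marginal of $\nu^{(\gamma)}$ on $B(k)$.

(ii) With $\caL(\gamma)=\sum_{y\sim0}\Pr[0\in\pi_y]$, we have
$\int\eta_0\,dm^{(\gamma)}=d+\frac\gamma2+\frac12\caL(\gamma)$.
\end{lemma}

\begin{proof}
(i) Take a finite $\La\supset U$ and write $A=B(k)$. Order the $2d+1$
edges at each site in a fixed way, with the dissipative edge last. Let
$\xi\in\{0,\dots,2d\}^\La$. Initially only $\varpi$ is burnt. When an
unburnt site $x$ is \emph{tested}, it burns if $\xi_x\ge2d+1-n$, where
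$n$ is the number of edges from $x$ to previously burnt vertices.

In phase $0$, test all unburnt sites of $\La\setminus A$ simultaneously,
and repeat until nothing more burns. In each phase $i\ge1$, first test
all unburnt sites of $A$ simultaneously, once, and then proceed as in
phase $0$. All sites eventually burn if and only if $\xi$ is allowed.

Suppose that $x$ burns with $n$ burnt edges, and had $n'$ burnt edges at
its previous test, with $n'=0$ if there was none. Then
$\xi_x\in\{2d+1-n,\dots,2d-n'\}$. Match these values, in increasing
order, with the $n-n'$ newly burnt edges. Let the arrow of $x$ be the
edge matched with $\xi_x$. This produces a spanning tree.

Conversely, given a spanning tree, declare that a tested site burns
exactly when the endpoint of its arrow is already burnt, and read off
$\xi$ from the same matchings. By induction over the tests, the two
constructions are inverse to each other. The arrow of $x$ is dissipative
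if and only if $\xi_x=2d$. So the bijection carries $\nu^{(\gamma)}_\La$
to the law of $T$.

A site $v$ burns in the phase whose number is $|\pi_v\cap A|$. For
$v\in U$ this number is determined by $t$. If $x\in A$ burns in phase
$i$, then $\xi_x$ is determined by the arrow of $x$ and by which of its
neighbours burn before phase $i$, and before phase $i-1$. Hence $\xi|_A$
is a function of $t$, depending on neither $\La$ nor $\gamma$. Now let
$\La\uparrow\Z^d$.

(ii) Take $k=0$, and condition on all arrows except that of $0$. Let $j$
be the number of neighbours $y$ of $0$ with $0\in\pi_y$. The origin burns
at its first test, with $n=2d+1-j$. Its arrow is one of these $n$ edges,
chosen in proportion to weight. So $\eta_0$ is uniform on
$[j,2d+\gamma)$. Take expectations and let $\La\uparrow\Z^d$.
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

Let $k\ge1$. Fix a set $\mathcal E$ of maps $U\to U\cup\{\varpi\}$, and
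put $\phi=\one[t\in\mathcal E]$. By Lemma \ref{lem:burn}, the upper
bounds will follow from bounds on the change of $\E\phi$ with $\gamma$
that are uniform in $\mathcal E$.

If $t(u)\ne\varpi$, the part of $\pi_u$ from $u$ to $t(u)$ is called an
\emph{excursion}. Let $F$ be the union of $U$ and all excursions. For
$R>k+1$, define $t_R$ from $t$ by setting $t_R(u)=\varpi$ whenever the
excursion from $u$ leaves $B(R)$. Then $\phi_R=\one[t_R\in\mathcal E]$
depends only on the arrows in $B(R)$. Let $\partial U$ be the set of
sites of $U$ with a neighbour outside $U$, and define
\[
 \caA_u(R)=\{\pi_u\text{ visits $U$ after leaving }B(R)\},\qquad
 \caA(R)=\bigcup_{u\in\partial U}\caA_u(R).
\]
With $\phi_\infty=\phi$, we have
\begin{equation}\label{e:trunc}
 |\phi_{R'}-\phi_R|\le\one_{\caA(R)},\qquad R\le R'\le\infty.
\end{equation}

Instead of coupling two values of $\gamma$, as in \cite{J}, we
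differentiate. For a finite walk $\sigma$, define $T^\sigma$ from $T$ as
follows. The last site of $\sigma$ points to $\varpi$. Every other site
of $\sigma$ points along the step by which $\sigma$ last leaves it. All
remaining arrows are kept. This is the move underlying the Aldous--Broder
algorithm. Hutchcroft \cite{Hut} uses an interlacement version of it to
study the critical forest.

A path in $T^\sigma$ follows $T$ until it meets $\sigma$, and then stays
among the sites of $\sigma$. Consequently,
\begin{equation}\label{e:cut}
 \parbox{11cm}{if $\sigma$ avoids $F$, then $T^\sigma$ and $T$ have the
 same excursions; if $\sigma$ avoids $U$ and $T^\sigma\in\caA_u(R)$, then
 $T\in\caA_u(R)$.}
\end{equation}
For a bounded measurable function $\psi$ of the arrows, put
\[
 N_\psi(z,z')=\sum_{\sigma:z\to z'}w(\sigma)\,\E[\psi(T^\sigma)-\psi(T)].
\]

\begin{lemma}\label{lem:deriv}
(i) We have
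$\sum_{\sigma:z\to z'}w(\sigma)\E\psi(T^\sigma)
=\gamma^{-1}\E[\psi;\,\rho(z)=z']$. Consequently
\begin{equation}\label{e:cov}
 N_\psi(z,z')=\gamma^{-1}\Cov(\psi,\one[\rho(z)=z']),\qquad
 \sum_{z'}N_\psi(z,z')=0.
\end{equation}

(ii) If $\psi$ depends on finitely many arrows, then $\E\psi$ is locally
absolutely continuous in $\gamma>0$, with derivative
$\sum_xN_\psi(x,x)$.
\end{lemma}

\begin{proof}
(i) We use the Markov chain tree theorem in the form proved in \cite{AT}.
For a finite irreducible chain, the last-exit edges form a spanning tree
oriented towards the current position. The resulting tree-valued chain
has an invariant measure that weights each tree by the product of its
transition probabilities.

Apply this to the walk in a finite connected $\La$ that jumps from
$\varpi$ to $z$. Watched only at its visits to $\varpi$, the tree-valued
chain preserves the law of $T$. Letting $\La\uparrow\Z^d$, we see that
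$T^S$ has the same law as $T$, where $S$ is an independent killed walk
from $z$. In $T^S$, the site $\rho(z)$ is the last site of $S$. This
proves the first claim. Since $\Pr[\rho(z)=z']=\gamma G(z,z')$, we also
get \eqref{e:cov}.

(ii) In finite volume the derivative is
$\gamma^{-1}\sum_x\Cov(\psi,\one[\text{the arrow of $x$ is dissipative}])$.
By the argument for (i), this is the finite volume version of
$\sum_xN_\psi(x,x)$. If $\psi$ depends on the arrows in a finite set $K$,
only walks meeting $K$ contribute. So the $x$-th term is at most
$2\|\psi\|_\infty D_x(K)$ in absolute value, and
$\sum_xD_x(K)\le|K|/\gamma$. Integrate in $\gamma$ and let
$\La\uparrow\Z^d$, using dominated convergence.
\end{proof}

For $d\ge5$, \eqref{e:cut} bounds the derivative directly
(Section \ref{sec:high}). For $d\le4$ we split $\phi_R$ into dyadic
scales. Section \ref{sec:cycles} shows that an excursion of size $R$ has
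probability $O(R^{-2})$, with an extra factor $1/\log R$ when $d=4$.
Section \ref{sec:upper} shows that differentiating costs only a factor
$R^2$, or $R^2\log L$ when $d=2$. The key point there is that the main
contribution of distant sites $x$ cancels, by the second identity in
\eqref{e:cov}. Summing over the scales $R\le L$ gives $h_d(\gamma)$.
Section \ref{sec:lower} shows that nothing is lost for the mean height.

\section{The rate of convergence for $d\ge5$}\label{sec:high}

Let $\mathfrak T_z$ be the component of $z$ in the wired uniform spanning
forest of $\Z^d$, without dissipation, when $z$ is made an additional
root. For $d\ge5$ its diameter exceeds $R\ge2$ with probability at most
$CR^{-2}(\log R)^C$ \cite[Section 6.3]{BHJ}; see also \cite{Hut}. We only
need the weaker bound $C/R$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Since $\sum_xG(x)^2\le C$, \eqref{e:cut} gives
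\[
 \sum_x|N_{\phi_R}(x,x)|\le\E\sum_xD_x(F)\le C\,\E|F|.
\]
Let $|z|\ge4k$. If $z\in F$, then $\pi_z$ meets $U$, and $z\in\pi_u$ for
some $u\in\partial U$. The first event has probability at most
$C(k/|z|)^{d-2}$. Given $\pi_z$, the second has probability at most
$Ck^{d-1}|z|^{2-d}$, by Wilson's algorithm and a union bound.

The conditional probability of the second event is also at most $C/|z|$.
Indeed, generate the rest of $T$ by cycle popping \cite{Wilson}, from
stacks of uniform lattice arrows, each redirected to $\varpi$ with
probability $\gamma/(2d+\gamma)$. Every cycle popped can also be popped
when there are no redirections and $z$ is the only root. A path of arrows
ending at $z$ is never disturbed by further popping. Hence the set of
descendants of $z$ is stochastically dominated by $\mathfrak T_z$.

Using one bound for $|z|\le k^2$ and the other for $|z|>k^2$, we obtain
\[
 \E|F|\le Ck^d+Ck^{d-2}\sum_{0<|z|\le k^2}|z|^{1-d}
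 +Ck^{2d-3}\sum_{|z|>k^2}|z|^{4-2d}\le C(k^d+k^5)\le Ck^d.
\]
Integrate the derivative over $[\gamma',\gamma]$, let $R\to\infty$, and
then let $\gamma'\downarrow0$. This gives
$\delta_k(\gamma)\le Ck^d\gamma$.

For the lower bound, note that raising $\xi_x$ to $2d$ keeps a
configuration allowed. So in finite volume, given all other values,
$\xi_x=2d$ has probability at least $\gamma/(2d+\gamma)$. Therefore the
event that all heights in $B(k)$ are below $2d$ has
$m^{(\gamma)}$-probability at most $(2d/(2d+\gamma))^{|B(k)|}$. Its
$m^{(0)}$-probability is $1$.
\end{proof}

\section{Long cycles and long excursions}\label{sec:cycles}

In the rest of the paper $d\in\{2,3,4\}$. Define
\[
 a(R)=\begin{cases}1,&d=2,3,\\ 1/\log R,&d=4,\end{cases}\qquad
 g(R)=\begin{cases}\log(2L/R),&d=2,\\ 1,&d=3,4,\end{cases}
\]
and let $\lambda=\log L$ if $d=2$, and $\lambda=1$ otherwise. By
\eqref{e:G1} and \eqref{e:G2}, for $1\le R\le L$,
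\begin{equation}\label{e:G4}
 G(0)\le C\lambda,\qquad g(R)\le C\lambda,\qquad \gamma R^2g(R)\le C,
 \qquad\sum_{x\in B(20R)}G(x)\le CR^2g(R).
\end{equation}

If $S_n\in\LE(S[0,n-1])$, a cycle is erased at time $n$, and we call
$S_n$ its \emph{base}. Cycles of two steps are included. That cycles of
size $R$ should be erased at rate $R^{-2}$ in low dimensions is predicted
by a scaling argument; see \cite{AD}. We need a rigorous and weighted
version of this.

Let $R=8s$ with an integer $s\ge2$. For $y\in s\Z^d$ put
\[
 I_y=y+B(2s),\qquad O_y=y+B(4s),\qquad W_y=y+B(9R).
\]
Let $Z_y$ be the number of erased cycles that have their base in $I_y$
and contain a site outside $O_y$. Let $\ell_y$ be the number of visits of
$S$ to $W_y$. Sums over $y$ run over $s\Z^d$.

\begin{proposition}\label{prop:cycles}
If $R\le L$, then

(i) $\sum_y\E Z_y\le Ca(R)L^2/R^2$;

(ii) $\sum_{|y|\le9R}\E Z_y\le Ca(R)g(R)$;

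(iii) $\sum_y\E[Z_y\ell_y]\le Ca(R)L^2$ for $d=3,4$.

\noindent If instead $\gamma=m/R^2$ with $m\ge1$, then

(iv) $\sum_y\E Z_y\le Ca(R)/m^2$ for $d=3,4$.
\end{proposition}

Below, $\capa$ is the capacity for the unkilled simple random walk.

\begin{lemma}\label{lem:cap}
Let $d=3,4$. For any starting point, the set $K$ of sites of $I_y$
visited by $S$ satisfies $\E[\capa(K)^2]^{1/2}\le Ca(R)R^{d-2}$.
\end{lemma}

\begin{proof}
For $d=3$ we have $\capa(I_y)\le CR$. For $d=4$ we may take $S$ to be
unkilled. We use the estimate $\E\capa(S[0,n])\le Cn/\log n$, which
follows from results of Lawler \cite{Lawler}; see \cite[Section 1]{ASS}.

Put $\kappa_i=\capa(S[is,(i+1)s])\le Cs$ and
$\epsilon_i=\one[S_{is}\in y+B(3s)]$. By subadditivity,
$\capa(K)\le\sum_i\epsilon_i\kappa_i$. The sum $V=\sum_i\epsilon_i$
satisfies $\E V\le1+\sum_{i\ge1}\min\{1,Cs^2/i^2\}\le Cs$ for every
starting point. Hence $\E V^2\le Cs^2$, by the Markov property. The terms
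$\epsilon_i(\kappa_i-\E\kappa_0)$ are martingale differences, so their
sum has second moment at most $Cs^2\E V\le Cs^3$. Thus
$\E[\capa(K)^2]^{1/2}\le Cs^2/\log s+Cs^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
We omit the index $y$ where possible. For a finite path $P$, let $M(P)$
be the largest $j$ such that $P$ has a subsequence
$v_1,v_1',\dots,v_j,v_j'$ with all $v_i\in I$ and all $v_i'\notin O$. Let
$P_n$ consist of $\LE(S[0,n])$ followed by the part of $S$ after time
$n$. Passing from $P_{n-1}$ to $P_n$ deletes the cycle erased at time
$n$, if there is one. So $M(P_n)$ is non-increasing.

A cycle counted by $Z$ contains a site of $I$ and a site outside $O$ in
both orders, since it begins and ends at its base. Putting such a cycle
back therefore increases $M$ by at least one. Hence $Z\le M$, where
$M=M(S)$ is the number of crossings of $S$ from $I$ to $O^c$.

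\emph{The case $d=2$.} Each time the walk starts a crossing by entering
$I$, it spends expected time at least $cR^2$ in $O$ before leaving or
dying. Thus $\E Z_y\le CR^{-2}\E\ell_y$. Each site lies in a bounded
number of the boxes $W_y$. So (i) follows from $\E\zeta\le CL^2$, and
(ii) follows from \eqref{e:G4}.

\emph{The cases $d=3,4$.} By transience, every moment of $M$ and of
$\ell/R^2$ is bounded, uniformly in the starting point, $R$ and $\gamma$.
Let $\sigma_1<\dots<\sigma_M$ be the times at which the crossings are
completed. Put $K_i=I\cap S[0,\sigma_i]$, let $\tau_i$ be the first
hitting time of $K_i$ after $\sigma_i$, and let $\tau=\min_i\tau_i$. If
$Z\ge1$, the walk visits a site of $I$, leaves $O$, and returns to that
site. So $Z\le M\one[\tau<\infty]$. We claim that for any starting point
\begin{equation}\label{e:claim}
 \E[M(R^2+\ell);\,\tau<\infty]\le Ca(R)R^2.
\end{equation}

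Let $\ell(n)$ count the visits to $W$ up to time $n$. If exactly $i$
crossings are complete at time $\tau$, then $i\ge1$ and $\tau=\tau_i$. By
the strong Markov property at $\tau$ and the moment bounds, the left side
of \eqref{e:claim} is at most
$C\sum_ii\,\E[R^2+\ell(\tau_i);\,\tau_i<\infty]$.

Condition on the walk up to time $\sigma_i$, and let $z=S_{\sigma_i}$.
The probability of hitting $K_i$ from $x$ is at most
$p(x)=C\sum_{v\in K_i}\langle x-v\rangle^{2-d}e(v)$, where $e$ is the
equilibrium measure of $K_i$. Since $z$ is at distance at least $2s$ from
$K_i$,
\[
 p(z)\le CR^{2-d}\capa(K_i),\qquad
 \sum_{x\in W}G(z,x)p(x)\le CR^{4-d}\capa(K_i).
\]
Up to a constant, the second sum bounds the conditional expectation of
$(\ell(\tau_i)-\ell(\sigma_i))\one[\tau_i<\infty]$. So the left side of
\eqref{e:claim} is at most $CR^{2-d}\E[M^2(R^2+\ell)\capa(K)]$. The
Cauchy--Schwarz inequality and Lemma \ref{lem:cap} now prove
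\eqref{e:claim}.

Applying \eqref{e:claim} at the first visit to $W_y$ gives
\[
 \E[Z_y(R^2+\ell_y)]\le Ca(R)R^2\,\Pr[S\text{ visits }W_y].
\]
This proves (ii). After reaching $W_y$, the walk spends expected time at
least $cR^2$ in $y+B(10R)$. Hence
$\sum_y\Pr[S\text{ visits }W_y]\le CL^2/R^2$, and (i) and (iii) follow.

For (iv), the last sum is at most $C$, since it decreases in $\gamma$. In
order that $\tau_i<\infty$, the walk must first get from $z$ to $y+B(3s)$
alive. By the fourth moment maximal inequality, this has probability at
most $C\E\zeta^2/s^4\le C/m^2$. It then hits $K_i$ with probability at
most $CR^{2-d}\capa(K_i)$. The argument above, without the factor
$R^2+\ell$, gives $\E[M;\,\tau<\infty]\le Ca(R)/m^2$.
\end{proof}

We now transfer these bounds to the tree. Put $r=2k+2$ and
$R_j=2^{j+4}r$ for $j\ge0$.

\begin{proposition}\label{prop:exc}
Let $u\in U$ and $R=R_j\le L$. Then

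(i) $\Pr[\caA_u(R)]\le C\theta_k\,a(R)R^{-2}$;

(ii) $\Pr[\caA_u(R),\,\rho(u)\in B(8R)]\le C\theta_k\,\gamma\,a(R)g(R)$;

(iii) $\sum_{x\in B(8R)}\E[D_x(\pi_u);\,\caA_u(R)]
\le C\theta_k\,\lambda\,a(R)$.
\end{proposition}

\begin{proof}
Let $s=R/8\ge2r$. Call a time $n<\zeta$ \emph{$y$-bad} if
$S_n\in y+B(s)$ and $\LE(S[0,n])$ contains a site $v$ with
$|v-S_n|\le r$, followed later by a site $v'$ with $|v'-S_n|>7s$. If the
path $\check S_n$ visits $U$ after leaving $B(R)$, then $n$ is $y$-bad
for some $y$.

Suppose that $n$ is $y$-bad. With conditional probability at least
$cr^2/\theta_k$, the walk hits $v$ within the next $dr^2$ steps, before
leaving $S_n+B(2r)$. Indeed, the expected number of such visits to $v$ is
at least $cr^{2-d}$, because $\gamma r^2\le1$. Given that there is one,
their expected number is at most $C$ for $d=3,4$, and at most $C\log r$
for $d=2$.

On this event, consider the first time after $n$ at which the walk hits
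the initial segment of $\LE(S[0,n])$ ending at $v'$. Up to that time the
segment is intact. The cycle then erased contains $v'\notin O_y$ and has
its base in $I_y$. It is therefore counted by $Z_y$.

Each erased cycle is obtained in this way from at most $dr^2$ times $n$.
Thus, for any non-negative, non-decreasing adapted process $(H_n)$,
\begin{equation}\label{e:bad}
 \E\sum_{n\text{ is $y$-bad}}H_n\le C\theta_k\,\E[Z_yH_{\zeta-1}].
\end{equation}

Part (i) follows from \eqref{e:rev1}, \eqref{e:bad} with $H=1$, and
Proposition \ref{prop:cycles}(i). If $\check S_n$ ends in $B(8R)$ and $n$
is $y$-bad, then $|y|\le9R$. So (ii) follows in the same way from
Proposition \ref{prop:cycles}(ii).

For $d=2$, (iii) follows from (i) and $D_x\le G(0)\le C\lambda$. For
$d=3,4$, note that $S_m-S_n+u\in B(8R)$ implies $S_m\in W_y$ when $n$ is
$y$-bad. Apply \eqref{e:rev2}, \eqref{e:bad} with $H_n$ the number of
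visits to $W_y$ up to time $n$, and Proposition \ref{prop:cycles}(iii).
\end{proof}

\section{The upper bound for $d=2,3,4$}\label{sec:upper}

We first estimate the effect of nearby sites on long excursions.

\begin{lemma}\label{lem:near}
Let $R=R_j\le L$, $R'\ge R$ and $\psi=\phi_{R'}-\phi_R$. Then
\[
 \sum_{x\in B(8R)\setminus B(4R)}|N_\psi(x,x)|
 \le Ck^{d-1}\theta_k\,\lambda\,a(R).
\]
\end{lemma}

\begin{proof}
Write $\caA_u=\caA_u(R)$ and $\caA=\caA(R)$. All sums over $\sigma$ below
are over closed walks at $x$. Put
\[
 Q_u=\E[D_x(B(R))+D_x(\pi_u);\,\caA_u].
\]
By \eqref{e:trunc} and \eqref{e:cut},
\[
 |\psi(T^\sigma)-\psi(T)|\le2\cdot\one[\sigma\text{ meets }F,\ T\in\caA]
 +\sum_{u\in\partial U}\one[\sigma\text{ meets }U,\ T^\sigma\in\caA_u].
\]
The set $F$ is contained in the union of $B(R)$ and those $\pi_u$,
$u\in\partial U$, for which $\caA_u$ occurs. So the first term
contributes at most $2\sum_uQ_u$ to $|N_\psi(x,x)|$.

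For the second term, Lemma \ref{lem:deriv}(i) and Wilson's algorithm
started with $\pi_u$ give
\[
 \sum_\sigma w(\sigma)\Pr[T^\sigma\in\caA_u]
 =\gamma^{-1}\Pr[\caA_u,\,\rho(x)=x]
 \le\gamma^{-1}\Pr[\caA_u,\,\rho(u)=x]+G(0)\Pr[\caA_u].
\]
If $T\in\caA_u$ and $\sigma$ avoids $U\cup\pi_u$, then
$T^\sigma\in\caA_u$. Hence the walks avoiding $U$ contribute at least
$G(0)\Pr[\caA_u]-Q_u$ to the left side. Subtracting their contribution,
we arrive at
\[
 |N_\psi(x,x)|\le\sum_{u\in\partial U}
 \big(\gamma^{-1}\Pr[\caA_u,\,\rho(u)=x]+3Q_u\big).
\]
For $x\notin B(4R)$ we have
$D_x(B(R))\le\max_{z\in B(R)}G(z,x)\le C\lambda R^{2-d}$. Sum over $x$,
and use Proposition \ref{prop:exc}, \eqref{e:G4} and
$|\partial U|\le Ck^{d-1}$.
\end{proof}

The next lemma contains the cancellation among distant sites. A subscript
on $\Delta$ or $\nabla$ indicates the variable on which it acts.

\begin{lemma}\label{lem:cancel}
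Let $R_0\le R\le L$. There is a function $f(z,z')$ such that $f$ and
$b=\Delta_zf$ vanish outside $B(2R)^2$,
\[
 |f|\le C\lambda R^{2-d},\qquad|b|\le C\lambda R^{-d},
\]
and, for every $\psi$ depending only on the arrows in $B(R)$,
\[
 \sum_{x\notin B(4R)}N_\psi(x,x)=\gamma^{-1}\Cov(\psi,X),\qquad
 \text{where }X=\sum_zb(z,\rho(z)).
\]
\end{lemma}

\begin{proof}
Write $N=N_\psi$. If $z\notin B(R)$, removing the first step of a walk
$\sigma:z\to z'$ does not change the arrows of $T^\sigma$ in $B(R)$. If
$z'\notin B(R+1)$, the same holds for removing the last step. In either
case a walk without steps contributes nothing. Hence
$n=\Delta_z\Delta_{z'}N$ is supported on $B(R+1)^2$. As $N$ is bounded,
we have $N=GnG$. By \eqref{e:cov}, $\sum_{z,z'}n(z,z')=0$.

Define
\[
 K(z,z')=\sum_{x\notin B(4R)}G(x,z)G(x,z').
\]
Choose $\chi$ equal to $1$ on $B(R+1)$ and to $0$ outside $B(2R-1)$, with
$|\nabla^m\chi|\le CR^{-m}$ for $m\le2$. Put
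$\tilde K(z,z')=\chi(z)\chi(z')(K(z,z')-K(0,0))$. Then
\[
 \sum_{x\notin B(4R)}N(x,x)=\sum_{z,z'}nK=\sum_{z,z'}n\tilde K
 =\sum_{z,z'}N\,\Delta_z\Delta_{z'}\tilde K.
\]
By \eqref{e:cov}, the required identity holds with
$f=\Delta_{z'}\tilde K$.

It remains to bound $f$ and $b$. Let $\kappa=\lambda R^{2-d}$. We show
that on $B(3R)^2$,
\begin{equation}\label{e:K}
 \gamma K(0,0)\le C\kappa,\qquad|\nabla_z\nabla_{z'}K|\le C\kappa,\qquad
 |\nabla_zK|+|\nabla_{z'}K|\le CR\kappa.
\end{equation}

Let $d=3,4$. The first bound follows from \eqref{e:G1} and
$\gamma\sum_xG(x)=1$. By \eqref{e:G1}, all second differences of $K$,
mixed or not, are at most $C\sum_{|x|>4R}|x|^{2-2d}\le C\kappa$. By
symmetry, $K(e,0)=K(0,e)$ has the same value for all unit vectors $e$.
Since $\Delta_zK(0,0)=0$, we get $K(e,0)-K(0,0)=\gamma K(0,0)/2d$. So the
first differences are $O(\kappa)$ at $(0,0)$, and hence $O(R\kappa)$
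throughout.

Let $d=2$. The first two bounds follow from \eqref{e:G3} and the
Cauchy--Schwarz inequality. The unrestricted sum $\sum_xG(x,z)G(x,z')$ is
an even function of $z-z'$. For the same reason its second differences
are $O(\lambda)$, and so its first differences are $O(R\lambda)$ on
$B(3R)^2$. The terms with $x\in B(4R)$ contribute at most
$G(0)\sum_{x\in B(4R)}|\nabla G(z-x)|\le CR\lambda$ to a first
difference. This proves \eqref{e:K}.

It follows that $|K-K(0,0)|\le CR^2\kappa$ on $B(3R)^2$. There we also
have $\Delta_z(K-K(0,0))=\Delta_{z'}(K-K(0,0))=-\gamma K(0,0)$. Apply the
product rule
\[
 \Delta(\chi p)(z)=\chi(z)\Delta p(z)+p(z)\Delta^{(0)}\chi(z)
 -\sum_{y\sim z}(\chi(y)-\chi(z))(p(y)-p(z))
\]
first in $z'$ and then in $z$. With \eqref{e:K} and $\gamma\le R^{-2}$,
this gives $|f|\le C\kappa$ and $|b|\le CR^{-2}\kappa$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $R=R_j\le L/2$ and $\psi=\phi_{2R}-\phi_R$. Then
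\[
 \Big|\sum_{x\notin B(8R)}N_\psi(x,x)\Big|
 \le Ck^{d-1}\theta_k\,\lambda\,a(R).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cancel} with $2R$ in place of $R$. Write $B=B(4R)$
and $J_z=\one[\rho(z)\in B]$. First,
\[
 |\E X|=\gamma\Big|\sum_{z,z'}b(z,z')G(z,z')\Big|
 =\gamma\Big|\sum_zf(z,z)\Big|\le C\lambda\gamma R^2.
\]
We claim that on $\caA_u(R)$,
\begin{equation}\label{e:X}
 \E\big[\,|X|\bigm|\pi_u\big]\le C\lambda\big(\gamma R^2+J_u/g(R)\big).
\end{equation}
By \eqref{e:trunc},
$|\Cov(\psi,X)|\le\sum_{u\in\partial U}\E[\,|X|+|\E X|;\,\caA_u(R)]$. So
the lemma follows from \eqref{e:X} and Proposition
\ref{prop:exc}(i),(ii).

Given $\pi_u$, run a killed walk from $z\in B$. If it hits $\pi_u$, then
$\rho(z)=\rho(u)$. Otherwise $\rho(z)$ is its last site. By \eqref{e:G4},
\begin{equation}\label{e:J}
 \E[J_z\mid\pi_u]\le J_u+C\gamma R^2g(R).
\end{equation}
For $d=3,4$ this proves \eqref{e:X}, since
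$|X|\le CR^{-d}\sum_{z\in B}J_z$.

For $d=2$ we have to gain a factor $g(R)$. Write $b=b_0+\gamma f$, where
$b_0=\Delta^{(0)}_zf$, and split $X=X_0+X_1$ accordingly. By \eqref{e:J}
and $\gamma R^2g(R)\le C$, the term $X_1$ satisfies \eqref{e:X}. Since
$\sum_zb_0(z,z')=0$ for every $z'$,
\[
 |X_0|=\Big|\sum_z\big(b_0(z,\rho(z))-b_0(z,\rho(u))\big)\Big|
 \le C\lambda R^{-2}\sum_{z\in B}\one[\rho(z)\ne\rho(u)]\,(J_z+J_u).
\]
It is therefore enough to prove that on $\caA_u(R)$, for $z\in B$,
\begin{equation}\label{e:planar}
 \sum_{z'\in B}G^{\pi_u}(z,z')\le CR^2,\qquad
 \Pr_z[S\text{ dies before hitting }\pi_u]\le C/g(R).
\end{equation}

The path $\pi_u$ crosses the annulus $B(R)\setminus B(R/2)$. From any
site of $B$, an unkilled walk makes a circuit in this annulus before
leaving $B(8R)$ with probability at least $c$, and it then hits $\pi_u$.
Call the time from an entrance to $B$ until the next exit from $B(8R)$ a
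\emph{round}. The expected number of rounds started before hitting
$\pi_u$ is bounded, and each has expected length $O(R^2)$. This gives the
first bound in \eqref{e:planar}.

The probability of dying during a round is at most
$C\gamma R^2\le C/g(R)$. From a site $y$ with $|y|=8R+1$, the killed walk
returns to $B$ with probability at least $G(y)/\max_{|v|=4R}G(v)$. By
\eqref{e:G1} and \eqref{e:G2}, this is at least $1-C/g(R)$. The second
bound in \eqref{e:planar} follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main}(1) and
\ref{thm:mean}]
Suppose that $R_J\le L$, and write $\psi_j=\phi_{R_{j+1}}-\phi_{R_j}$.
Since $N_\psi$ is linear in $\psi$,
\begin{multline*}
 \sum_xN_{\phi_{R_J}}(x,x)
 =\sum_{x\in B(4R_0)}N_{\phi_{R_J}}(x,x)
 +\sum_{x\notin B(4R_0)}N_{\phi_{R_0}}(x,x)\\
 +\sum_{j<J}\Big(\sum_{x\in B(8R_j)\setminus B(4R_j)}
   N_{\phi_{R_J}-\phi_{R_j}}(x,x)
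 +\sum_{x\notin B(8R_j)}N_{\psi_j}(x,x)\Big).
\end{multline*}
The first sum is at most $Ck^d\lambda$ in absolute value. By Lemma
\ref{lem:cancel} and \eqref{e:G4}, the second is at most
$\gamma^{-1}\E|X|\le Ck^2\lambda^2$. Lemmas \ref{lem:near} and
\ref{lem:far} bound the rest. As $J\le C\log L$, we have
$\lambda\sum_{j<J}a(R_j)\le Ch_d(\gamma)$. Hence
\begin{equation}\label{e:derivbound}
 \Big|\sum_xN_{\phi_{R_J}}(x,x)\Big|\le Ck^{d-1}\theta_k\,h_d(\gamma).
\end{equation}

Now fix $\gamma$. If $R_0>\gamma^{-1/2}$, the bound in Theorem
\ref{thm:main}(1) is trivial. Otherwise take $J$ maximal with
$R_J\le\gamma^{-1/2}$. With this fixed $J$, \eqref{e:derivbound} applies
at every dissipation in $(0,\gamma]$. At every such dissipation,
\eqref{e:trunc} and Proposition \ref{prop:exc}(i) also give
$\E|\phi-\phi_{R_J}|\le Ck^{d-1}\theta_k\gamma$.

By Lemma \ref{lem:deriv}(ii), the values of $\E\phi$ at $\gamma$ and at
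any $\gamma'<\gamma$ therefore differ by at most
\[
 Ck^{d-1}\theta_k\Big(\gamma+\int_0^\gamma h_d(v)\,dv\Big)
 \le Ck^{d-1}\theta_k\,\gamma h_d(\gamma).
\]
Apply Lemma \ref{lem:burn}(i) and let $\gamma'\downarrow0$. The upper
bound in Theorem \ref{thm:mean} follows by taking $k=1$, since heights
are bounded.
\end{proof}

\section{The lower bound for $d=2,3,4$}\label{sec:lower}

By Lemma \ref{lem:burn}(ii), we have to study $\caL(\gamma)$. The
relation between the mean height and the erasure of cycles is well known
for $\gamma=0$; see \cite{LP,KW} and the references there. We write
$\caL$ as a sum over cycles in which every term decreases with $\gamma$,
so that no cancellation can occur.

Let $o$ range over the translation classes of oriented simple cycles,
including those of two steps. Identifying $o$ with the vertex set of a
representative, put
\[
 \Pi_o(\gamma)=\det(G|_o)\,\langle\one,(G|_o)^{-1}\one\rangle.
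\]
Let $\caL_R(\gamma)$ be the sum of $\Pi_o(\gamma)$ over the classes of
diameter at least $2R$.

\begin{lemma}\label{lem:Pi}
(i) $\caL=\sum_o\Pi_o$, and $\caL_R(\gamma)/\gamma$ is the expected
number of cycles of diameter at least $2R$ erased from $S$.

(ii) Each $\Pi_o$ is decreasing and convex. For any nonzero function $q$
supported on $o$ with $\sum_zq(z)=0$,
\[
 -\Pi_o'(\gamma)\ge\Pi_o(\gamma)\,
 \frac{\langle q,G^2q\rangle}{\langle q,Gq\rangle},
\]
where $G^2$ is the square of the operator $G$.
\end{lemma}

\begin{proof}
(i) Let $y\sim0$, and let $\omega$ be a self-avoiding path from $y$ to
$0$. Let $p(v)$ be the probability that the killed walk from $v$ hits
$\omega$. Sum the product formula in the proof of Lemma
\ref{lem:reverse} over all continuations of $\omega$. This gives
\[
 \Pr[\pi_y\text{ begins with }\omega]
 =\det(G|_\omega)\Big(\gamma+\sum_{v\sim0}(1-p(v))\Big)
 =\det(G|_\omega)\,(\Delta p)(0).
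\]
The function $\Delta p$ is supported on $\omega$, and $G\Delta p=p=1$
there. So it equals $(G|_\omega)^{-1}\one$ on $\omega$. The pairs
$(y,\omega)$ correspond bijectively to classes $o$ with a marked vertex.
Summing over the marked vertex gives $\Pi_o$, and hence
$\caL=\sum_o\Pi_o$.

If $\check S_n$, taken to start at $y$, begins with $\omega$, then the
next step erases the corresponding cycle with probability
$1/(2d+\gamma)$. Every erasure arises in this way exactly once. So the
second statement follows from \eqref{e:rev1}.

(ii) List the vertices of $o$ as $v_0,\dots,v_l$. Let $A$ be the matrix
with rows $\one_{v_i}-\one_{v_{i-1}}$, $1\le i\le l$, and put
$Y_j=AG^jA^{\mathsf T}$. Adding the row $\one_{v_0}$ to $A$ gives a
matrix on $o$ of determinant $\pm1$, which maps $\one$ to the last
coordinate vector. Cramer's rule then shows that $\Pi_o=\det Y_1$. Since
$\partial_\gamma G=-G^2$,
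\[
 -(\log\Pi_o)'=\tr(Y_1^{-1}Y_2),\qquad
 (\log\Pi_o)''=2\tr(Y_1^{-1}Y_3)-\tr(Y_1^{-1}Y_2Y_1^{-1}Y_2).
\]
The first trace is a sum of positive eigenvalues. The largest of them is
the maximum of $\langle q,G^2q\rangle/\langle q,Gq\rangle$ over nonzero
$q$ in the range of $A^{\mathsf T}$, which consists of the functions on
$o$ with sum zero.

The block matrix with rows $(Y_1,Y_2)$ and $(Y_2,Y_3)$ is a Gram matrix,
so $Y_2Y_1^{-1}Y_2\le Y_3$. Thus $\log\Pi_o$ is convex, and so is
$\Pi_o$.
\end{proof}

We next show that long cycles are really erased. The main step adapts the
exchange of futures argument of Lyons, Peres and Schramm \cite{LPS}.

\begin{lemma}\label{lem:lower}
For all large $R$ divisible by $8$, we have
$\caL_R(R^{-2})\ge c\,a(R)R^{-2}$.
\end{lemma}

\begin{proof}
Let $\gamma=R^{-2}$. By Lemma \ref{lem:Pi}(i), it suffices to show that
$S$ erases a cycle of diameter at least $2R$ with probability at least
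$ca(R)$. Put $Q=B(2R)$ and $A=B(R/2)\setminus B(R/4)$, and consider the
tube
\[
 V=\{x:-2R\le x_1<6R,\ |x_i|\le2R\text{ for }i\ge2\}.
\]
Call a killed walk, stopped on leaving $V$, \emph{good} if it leaves $V$
alive through the face $x_1=6R$, and does not visit $Q$ after first
reaching $x_1=3R$. By the invariance principle, a walk from any site of
$A$ is good with probability at least $c$.

Let $S^1$ and $S^2$ be independent killed walks, stopped on leaving $V$,
started at $0$ and at a site $y$ with $|y|=R$. Suppose that
$S^1_m=S^2_n$. Let $i_1$ be the least index of a site of $\LE(S^1[0,m])$
visited by $S^1$ from time $m$ on. Let $i_2$ be the least index of a site
of the same path visited by $S^2$ from time $n$ on. Let $\Upsilon$ count
the pairs $(m,n)$ such that
\begin{itemize}
\item $S^1_m=S^2_n\in A$, and $S^1[0,m]$ and $S^2[0,n]$ lie in $Q$;
\item the continuations of both walks from these times are good, and
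$i_2\le i_1$.
\end{itemize}
Given the first condition and the two initial segments, the continuations
are independent and identically distributed. So the second condition has
conditional probability at least $c$. The Green function of the walk
killed also outside $Q$ is of order $R^{2-d}$ from $0$ or $y$ to $A$.
Hence
\[
 \E\Upsilon\ge cR^{4-d},\qquad
 \E\Upsilon^2\le CR^{4-2d}\sum_{z,z'\in A}G(z,z')^2\le CR^{8-2d}/a(R),
\]
and $\Pr[\Upsilon>0]\ge ca(R)$, uniformly in $y$.

Suppose that $\Upsilon>0$. Then $S^1$ leaves $V$ through the face
$x_1=6R$. Let $\alpha$ be the initial segment of $\LE(S^1)$ up to its
first site with $x_1=5R$. The sites of $\LE(S^1[0,m])$ with index at most
$i_1$ survive the remaining erasures and lie in $Q$. They therefore form
an initial segment of $\alpha$. As $i_2\le i_1$, the walk $S^2$ hits
$\alpha\cap Q$. Its continuation is good, so it does this before reaching
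$x_1=3R$.

Now run $S$ in three stages. First it leaves $V$ through the face
$x_1=6R$, playing the role of $S^1$. Next it reaches $B(R)$ alive,
avoiding the slab $V\cap\{3R\le x_1\le5R\}$. From its entrance point $y$
it then plays the role of $S^2$. The second stage succeeds with
probability at least $c$, because the walk can travel outside the tube.
By the Harnack inequality, the sub-probability law of $y$ dominates a
measure of mass at least $c$ that does not depend on the exit point of
the first stage. So with probability at least $ca(R)$, all stages succeed
and $\Upsilon>0$.

On this event, the first visit to $\alpha$ after the first stage is at a
site with $x_1<3R$. The cycle erased at that time contains this site and
the last site of $\alpha$. Its diameter thus exceeds $2R$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:mean} and
\ref{thm:main}(1)]
An erased cycle of diameter at least $2R$ is counted by some $Z_y$, so
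$\caL_R(\gamma)\le\gamma\sum_y\E Z_y$. By Lemma \ref{lem:Pi}(ii) and
Proposition \ref{prop:cycles}(i), for an integer $K\ge1$,
\[
 \caL_{KR}(R^{-2})\le\caL_{KR}((KR)^{-2})\le CK^{-2}a(R)R^{-2}.
\]
Fix a large $K$ divisible by $8$. Let $\caC_R$ be the set of classes with
diameter in $[2R,2KR)$. By Lemma \ref{lem:lower}, for all $R=K^i$ with
$i\ge i_0$,
\begin{equation}\label{e:mass}
 \sum_{o\in\caC_R}\Pi_o(R^{-2})\ge c_1a(R)R^{-2}.
\end{equation}
We claim that if $i_0$ and $L$ are large and also $R\le\sqrt L$, then
\begin{equation}\label{e:scale}
 -\sum_{o\in\caC_R}\Pi_o'(\gamma)\ge c\,\lambda\,a(R).
\end{equation}

Let $d=3,4$. By Proposition \ref{prop:cycles}(iv), we can fix $m>1$ so
large that $\caL_R(mR^{-2})\le\frac12c_1a(R)R^{-2}$ for all large $R$.
Since $\gamma\le R^{-2}$, convexity gives
\[
 -\Pi_o'(\gamma)\ge\frac{\Pi_o(R^{-2})-\Pi_o(mR^{-2})}{(m-1)R^{-2}}.
\]
Summing over $\caC_R$ and using \eqref{e:mass} proves \eqref{e:scale}.

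Let $d=2$ and $o\in\caC_R$. Choose sites $z_0,\dots,z_{2R-1}$ of $o$ at
which one of the two coordinates takes consecutive values. Put
$q=R^{-1}\sum_{0\le i<R}(\one_{z_{i+R}}-\one_{z_i})$. By \eqref{e:G1},
\[
 |G(z_i-z_j)-G((R,0))|\le C\log\big(2+R/\langle i-j\rangle\big).
\]
Since $q$ has sum zero, it follows that $\langle q,Gq\rangle\le C$.

The vector $p=\sum_zq(z)z$ has length at least $R$. By Taylor's formula,
the Fourier transform of $q$ satisfies
$|\hat q(\vartheta)|\ge|\vartheta\cdot p|-CR^2|\vartheta|^2$. Hence
$|\hat q(\vartheta)|\ge cR|\vartheta|$ when $|\vartheta|\le c/R$ and
$\vartheta$ makes an angle at most $\pi/3$ with $p$. By Parseval's
formula,
\[
 \langle q,G^2q\rangle\ge c\int_{[-\pi,\pi]^2}
 \frac{|\hat q(\vartheta)|^2}{(|\vartheta|^2+\gamma)^2}\,d\vartheta
 \ge cR^2\int_{1/L}^{c/R}\frac{dv}{v}\ge cR^2\log L.
\]
Lemma \ref{lem:Pi}(ii) gives $-\Pi_o'(\gamma)\ge cR^2\lambda\,\Pi_o(R^{-2})$.
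With \eqref{e:mass}, this proves \eqref{e:scale}.

The sets $\caC_{K^i}$ are disjoint, and every $\Pi_o$ is decreasing.
Summing \eqref{e:scale} over $K^{i_0}\le K^i\le\sqrt L$ therefore gives
$-\sum_o\Pi_o'(\gamma)\ge ch_d(\gamma)$ for small $\gamma$. Integrating,
\[
 \caL(\gamma')-\caL(\gamma)\ge c(\gamma-\gamma')h_d(\gamma),
 \qquad0<\gamma'<\gamma.
\]
Insert this into Lemma \ref{lem:burn}(ii) and let $\gamma'\downarrow0$.
We obtain
\[
 \int\eta_0\,dm^{(0)}-\int\eta_0\,dm^{(\gamma)}
 \ge c\gamma h_d(\gamma)-\gamma/2.
\]
As $h_d(\gamma)\to\infty$ when $\gamma\downarrow0$, this proves Theorem
\ref{thm:mean}. Finally, the left side is at most
$\int_0^{2d}\big(m^{(\gamma)}(\eta_0<t)-m^{(0)}(\eta_0<t)\big)\,dt$. So
for some $t\le2d$ the integrand is at least $c\gamma h_d(\gamma)$, which
completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
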